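\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Ker{\operatorname{Ker}}
\def\Sign{\operatorname{Sign}}
\def\sign{\operatorname{sign}}
\def\Q{\mathbf{Q}}
\def\M{\mathcal{M}}

\begin{document}
\title{Sato's class function and the Meyer cocycle\\ from a single quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A surface $\Sigma_{g,2}$ with two boundary circles can be closed up with an annulus or with two disks, so its mapping class group carries two Meyer cocycles. Sato proved that they differ by the coboundary of the sign of a $\mathbf{QP}^1$-valued class function $m$.

We give a short proof by linear algebra, for every $g\ge0$. By Meyer's formula, the first cocycle is the signature of an explicit quadratic form. Restricting this form to a subspace of codimension three gives the second cocycle. Restricting it to the orthogonal complement gives the three terms of the coboundary.
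\end{abstract}
\tableofcontents

\section{Introduction}
We write $\Sigma_{g,r}$ for a compact connected oriented surface having genus $g$ and $r$ boundary circles, and $\M_{g,r}$ for its mapping class group relative to the boundary. The index $r=0$ is omitted. Homology is taken with rational coefficients, a dot denotes the intersection form of a surface, and boundaries are oriented by putting the outward normal first. The mapping torus of $\varphi=[h]\in\M_{g,r}$ is
\[
X^\varphi=\Sigma_{g,r}\times[0,1]\,/\,(x,1)\sim(h(x),0),
\]
and we say that this bundle over the circle has monodromy $\varphi$.

Let $P$ be an oriented pair of pants, and choose based loops $\alpha,\beta,\gamma$ with $\alpha\beta\gamma=1$ which are freely homotopic to its oriented boundary circles. Given $\varphi,\psi\in\M_g$, let $E_g^{\varphi,\psi}\to P$ be the $\Sigma_g$ bundle with monodromy $\varphi$ along $\alpha$ and $\psi$ along $\beta$. The function
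\[
\tau_g(\varphi,\psi)=\Sign E_g^{\varphi,\psi}
\]
is the Meyer cocycle. Meyer \cite{Meyer} expressed it by the action of $\varphi$ and $\psi$ on $H_1(\Sigma_g)$, and his formula is often taken as the definition. Turaev \cite{Turaev} found the cocycle independently and related it to the Maslov index. Cobounding functions are known on several subgroups, among them the hyperelliptic mapping class group (Endo \cite{Endo}) and the handlebody group (Kuno and Sato \cite{KS}). Kuno \cite{Kuno} gives a survey.

The surface $\Sigma_{g,2}$ lies in $\Sigma_{g+1}$ as the complement of an annulus, and in $\Sigma_g$ as the complement of two disks. Extension by the identity gives homomorphisms
\[
\eta:\M_{g,2}\to\M_{g+1},\qquad \theta:\M_{g,2}\to\M_g .
\]
Sato \cite{Sato} introduced a class function $m:\M_{g,2}\to\mathbf{QP}^1$ and showed that $\eta^*\tau_{g+1}-\theta^*\tau_g$ is the coboundary of its sign. He joins the two bundles by a 5-manifold, applies cobordism invariance and Novikov additivity, and then finds the intersection forms of the three remaining pieces of its boundary by a Mayer--Vietoris argument and by intersecting explicit singular chains. We know of no other proof in the literature.

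In this paper we obtain Sato's theorem from the identity
\[
\Sign Q=\Sign Q|_U+\Sign Q|_{U^\perp}
\]
for one quadratic form $Q$ on $H_1(\Sigma_{g+1})^3$ and one subspace $U$. No auxiliary manifold is constructed, and the degenerate values $[1:0]$ and $[0:1]$ of $m$ need no separate treatment. Apart from textbook homology theory we quote only Meyer's formula, which concerns one closed surface at a time. No result of \cite{Sato} is assumed.

The tools are classical. The form $Q$ is Kashiwara's form \cite{LV} for the graphs of three symplectic maps. That it computes the Meyer cocycle is known: see \cite{CC} for the Meyer cocycle as a Maslov index of graphs, and \cite{CLM,Thomas} for the comparison of the definitions of that index. We include the few lines of proof. Our change of variables is the one used to find the radical of Kashiwara's form \cite{LV}. What we add is the observation that it also splits $U^\perp$ into three orthogonal summands, each of which computes a value of $\sign m$.

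In section 2, we recall the function $m$ and write its sign as a signature. In section 3, we state Sato's theorem and prove it.

\section{Class function $m$ and the action on homology}
In this section we fix $\varphi=[h]\in\M_{g,2}$ and put $\Sigma=\Sigma_{g,2}$, with oriented boundary circles $S_1$ and $S_2$.

\subsection{Definition of the class function}
The boundary of $X^\varphi$ is $(S_1\amalg S_2)\times S^1$. Its first homology has the basis
\[
e_1=[S_1\times *],\quad e_2=[S_2\times *],\quad e_3=[*_1\times S^1],\quad e_4=[*_2\times S^1],
\]
where $*_j\in S_j$. Let $\iota:\partial X^\varphi\to X^\varphi$ be the inclusion. By Poincar\'e duality, the kernel of $\iota_*$ on $H_1(\partial X^\varphi)$ has half the dimension of that space, namely two. It contains $e_1+e_2$, the boundary of a fiber. Projecting to the base circle shows that it lies in the span of $e_1$, $e_2$ and $e_3-e_4$. Therefore
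\[
L_\varphi=\{(p,q)\in\Q^2\mid p(e_3-e_4)+qe_1\in\Ker\iota_*\}
\]
is a line.

\begin{definition}[Sato \cite{Sato}]
For any nonzero $(p,q)\in L_\varphi$, put $m(\varphi)=[p:q]\in\mathbf{QP}^1$, and let $\sign m(\varphi)\in\{-1,0,1\}$ be the sign of $pq$.
\end{definition}

\subsection{The sign of the class function as a signature}
Our quadratic forms are defined on finite-dimensional rational vector spaces and may be degenerate. Note that pulling a form back by a surjective linear map does not change its signature.

Put $H=H_1(\Sigma_{g+1})$ and $c=[S_1]\in H$. Take a properly embedded arc $l$ in $\Sigma$ from $*_2$ to $*_1$, and close it up across the annulus to get a class $\lambda\in H$. This loop crosses $S_1$ once, in the outward direction, so $\lambda\cdot c=1$. A standard basis of $H_1(\Sigma)$, consisting of $g$ symplectic pairs and $[S_1]$, is completed by $\lambda$ to a basis of $H$. Hence the inclusion identifies $H_1(\Sigma)$ with
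\[
H'=\{v\in H\mid v\cdot c=0\}.
\]
The symplectic automorphism $A=\eta(\varphi)_*$ of $H$ fixes $c$ and restricts to $\varphi_*$ on $H'$. Define a subspace of $H$ and a quadratic form on it by
\[
K_\varphi=\{k\in H\mid (1-A)k\in\Q c\},\qquad Q_\varphi(k)=k\cdot(1-A)k .
\]
Forms of this kind, with a Lagrangian in place of $\Q c$, appear in \cite{GM,KS}.

\begin{lemma}\label{lem:m}
$\Sign Q_\varphi=\sign m(\varphi)=-\sign m(\varphi^{-1})$.
\end{lemma}
\begin{proof}
We begin as in \cite[Section 2.2]{Sato}. The boundary of the square $l\times[0,1]$ in $X^\varphi$ shows that $\iota_*(e_3-e_4)$ is represented by the cycle $h(l)-l$ in the fiber. The class of this cycle in $H'$ is $(A-1)\lambda$. By the Wang sequence, the kernel of $H'=H_1(\Sigma)\to H_1(X^\varphi)$ is $(1-A)H'$. So $(p,q)\in L_\varphi$ if and only if $p(A-1)\lambda+qc=(1-A)v$ for some $v\in H'$. Writing $k=p\lambda+v$, we get
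\begin{equation}\label{eq:L}
(p,q)\in L_\varphi\iff k\cdot c=p\ \text{ and }\ (1-A)k=qc\ \text{ for some }k\in H .
\end{equation}
Thus $k\mapsto(p,q)$ is a linear surjection $K_\varphi\to L_\varphi$, and $Q_\varphi(k)=pq$. This proves the first equality. Since $Ac=c$, the equation $(1-A)k=qc$ is equivalent to $(1-A^{-1})k=-qc$. By \eqref{eq:L}, this proves the second.
\end{proof}

\section{The difference $\eta^*\tau_{g+1}-\theta^*\tau_g$}
In this section we prove the main theorem of \cite{Sato}. The coboundary of a function $f$ on a group is $\delta f(\varphi,\psi)=f(\varphi)+f(\psi)-f(\varphi\psi)$.

\begin{theorem}[Sato {\cite[Theorem 3.1]{Sato}}]\label{thm:main}
For all $g\ge0$ and all $\varphi,\psi\in\M_{g,2}$,
\begin{align*}
(\eta^*\tau_{g+1}-\theta^*\tau_g)(\varphi,\psi)
&=\sign m(\varphi)+\sign m(\psi)+\sign m((\varphi\psi)^{-1})\\
&=\delta(\sign m)(\varphi,\psi).
\end{align*}
\end{theorem}

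The second equality is immediate from Lemma \ref{lem:m}, so we have to prove the first.

\subsection{Meyer's Formula and orthogonal complements}
We prepare two standard facts.

\begin{theorem}[Meyer \cite{Meyer}]\label{thm:meyer}
Let $n\ge0$, and let $\varphi,\psi\in\M_n$ act on $H_1(\Sigma_n)$ by $A$ and $B$. Then $\tau_n(\varphi,\psi)$ is the signature of the quadratic form $(v+w)\cdot(1-B)w$ on
\[
V_{A,B}=\{(v,w)\in H_1(\Sigma_n)^2\mid (A^{-1}-1)v+(B-1)w=0\}.
\]
\end{theorem}

The formula is stated with this sign in \cite[Proposition 2.1]{KS} and \cite[Theorem 2.4]{Kuno}; see also Remark \ref{rem:sign}.

\begin{lemma}\label{lem:perp}
Let $Q$ be a quadratic form on $V$, let $U\subset V$ be any subspace, and let $U^\perp$ be its orthogonal with respect to $b(x,y)=Q(x+y)-Q(x)-Q(y)$. Then
\[
\Sign Q=\Sign Q|_U+\Sign Q|_{U^\perp}.
\]
\end{lemma}
\begin{proof}
Passing to the quotient by the radical of $b$ changes none of the three terms, so assume that $b$ is nondegenerate. Then $N=U\cap U^\perp$ is the radical of both $U$ and $U^\perp$. Write $U=N\oplus U_1$ and $U^\perp=N\oplus U_2$. As $U_1$ and $U_2$ are nondegenerate and orthogonal to each other, there is an orthogonal decomposition $V=U_1\oplus U_2\oplus W$. The space $W$ is nondegenerate of dimension $2\dim N$ and contains $N$, on which $Q$ vanishes. Hence its signature is zero.
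\end{proof}

\subsection{Proof of Main Theorem}
Put $\varphi_1=\varphi$, $\varphi_2=\psi$, $\varphi_3=(\varphi\psi)^{-1}$ and $A_i=\eta(\varphi_i)_*$. Indices are read modulo $3$, so that $A_iA_{i+1}A_{i+2}=1$ for every $i$. Define a quadratic form on $H^3=H\oplus H\oplus H$ and a subspace of $H^3$ by
\[
Q(x_1,x_2,x_3)=\sum_{i=1}^3x_i\cdot(1-A_i)x_{i+1},\qquad U=H'\oplus H'\oplus H'.
\]
Since the $A_i$ are symplectic, the bilinear form of $Q$ is
\begin{equation}\label{eq:b}
b(y,x)=\sum_{i=1}^3y_i\cdot d_i,\qquad\text{where}\quad d_i=(1-A_i)x_{i+1}+(A_{i-1}^{-1}-1)x_{i-1}.
\end{equation}
In view of Lemmas \ref{lem:m} and \ref{lem:perp}, Theorem \ref{thm:main} follows from the next two lemmas.

\begin{lemma}\label{lem:tau}
$\Sign Q=\eta^*\tau_{g+1}(\varphi,\psi)$ and $\Sign Q|_U=\theta^*\tau_g(\varphi,\psi)$.
\end{lemma}

\begin{lemma}\label{lem:split}
$Q|_{U^\perp}$ is isomorphic to the orthogonal sum $Q_{\varphi_1}\oplus Q_{\varphi_2}\oplus Q_{\varphi_3}$.
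\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tau}]
We have $Q(x)=x_2\cdot d_2+x_3\cdot(1-A_3)x_1$. This vanishes on $Z=0\oplus H\oplus0$, so $\Sign Q=\Sign Q|_{Z^\perp}$ by Lemma \ref{lem:perp}. By \eqref{eq:b}, the space $Z^\perp$ is defined by $d_2=0$. This equation leaves $x_2$ free and says that $(v,w)=(-x_1,x_3)$ lies in $V_{A_1,A_2}$, that is, $A_1^{-1}v=v+w-A_2w$. Hence on $Z^\perp$
\begin{align*}
Q(x)=w\cdot(A_2^{-1}A_1^{-1}-1)v&=A_2w\cdot(v+w-A_2w)-w\cdot v\\
&=(v+w)\cdot(1-A_2)w,
\end{align*}
and Theorem \ref{thm:meyer} gives the first equality.

Define $\bar Q$ on $H_1(\Sigma_g)^3$ in the same way as $Q$, using $\theta(\varphi_i)_*$ in place of $A_i$. The same argument gives $\Sign\bar Q=\theta^*\tau_g(\varphi,\psi)$. The map $H'=H_1(\Sigma)\to H_1(\Sigma_g)$ induced by inclusion is surjective, preserves intersection numbers, and intertwines $A_i$ with $\theta(\varphi_i)_*$. So $Q|_U$ is the pullback of $\bar Q$ by a surjection, which gives the second equality.
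\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
The vectors of $H$ having zero intersection with all of $H'$ are the multiples of $c$. By \eqref{eq:b}, therefore, $x\in U^\perp$ if and only if $d_1,d_2,d_3\in\Q c$. On $H^3$ we make the invertible change of variables
\[
x_i=k_{i-1}+k_i,\qquad 2k_i=x_i+x_{i+1}-x_{i+2},
\]
and put $u_i=(1-A_i)k_i$. Adding the two equations
\begin{align*}
d_i&=(1-A_i)x_{i+1}+(A_iA_{i+1}-1)x_{i+2},\\
A_id_{i+1}&=(1-A_i)x_i+(A_i-A_iA_{i+1})x_{i+2},
\end{align*}
we obtain
\begin{equation}\label{eq:key}
d_i+A_id_{i+1}=2u_i,\qquad\text{and hence}\qquad d_i=u_i-A_iu_{i+1}+A_iA_{i+1}u_{i+2}.
\end{equation}
Every $A_i$ fixes $c$. So by \eqref{eq:key}, all the $d_i$ lie in $\Q c$ if and only if all the $u_i$ do. In the variables $k_i$ this says that
\[
U^\perp=K_{\varphi_1}\oplus K_{\varphi_2}\oplus K_{\varphi_3}.
\]
On this space $A_id_{i+1}=d_{i+1}$, and \eqref{eq:b} and \eqref{eq:key} give
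\[
Q(x)=\frac12\sum_{i=1}^3x_i\cdot d_i=\frac12\sum_{i=1}^3k_i\cdot(d_i+d_{i+1})=\sum_{i=1}^3k_i\cdot u_i=\sum_{i=1}^3Q_{\varphi_i}(k_i).\qedhere
\]
\end{proof}

Theorem \ref{thm:main} is now proved.

\begin{remark}\label{rem:sign}
Sign conventions for $\tau_g$ vary in the literature. In \cite{Kuno,KS} both the boundary loops and the monodromy are inverse to ours. The net effect is to exchange $\varphi$ and $\psi$, which leaves $\tau_g$ unchanged \cite[Lemma 2.3]{Kuno}.

The sign can also be checked for $g=0$. The right-handed Dehn twist $t\in\M_{0,2}$ sends $\lambda$ to $\lambda-c$, so $m(t^n)=[1:n]$ by \eqref{eq:L}. (The generator denoted $t_\beta$ in \cite{Sato} has $m=[1:-1]$, and corresponds to $t^{-1}$ here.) Theorem \ref{thm:main} gives $\eta^*\tau_1(t^{-1},t^{-1})=-1$. On the other hand, the bundle in question is obtained from the genus one Lefschetz fibration over a disk with two equal nonseparating vanishing cycles, which has signature $-1$, by removing neighborhoods of the two singular fibers, which have signature $0$.
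\end{remark}

\end{document}
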